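\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage[bookmarks]{hyperref}
\setlist{leftmargin=1.8cm, topsep=0.5em, itemsep=0em}
\titlelabel{\thetitle.\;\;}
\titleformat*{\section}{\centering\bfseries}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmc}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{none}[thm]{}
\newtheorem{nonec}[thmc]{}

\newcommand{\sT}{\mathscr{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
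\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}
\title{A short proof of the six operations formalism\\ for motives over fs log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  We give a short proof of Park's theorem that log motivic triangulated categories have the six operations and satisfy three further homotopy properties. The proof uses no purity or duality for non strict morphisms. In their place we show that the failure of base change at a node splits into two summands, each of which vanishes by homotopy invariance.
\end{abstract}
\tableofcontents

\section{Introduction}
\begin{nonec}
  Park \cite{Par17} proposed axioms for triangulated categories of motives over fs log schemes, which we recall in (\ref{axioms}). His main theorem derives the six operations formalism from them. This paper gives a short proof of that theorem from the same axioms.
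\end{nonec}
\begin{nonec}\label{six}
  For a fibered category $\sT$ of closed symmetric monoidal triangulated categories, the formalism consists of the following statements. Separated morphisms are always assumed to be of finite type.
  \begin{enumerate}[(1)]
    \item Besides $(\otimes,Hom)$, there are adjoint pairs $(f^*,f_*)$ for all $f$, and $(f_!,f^!)$ for separated $f$.
    \item These four functors depend 2-functorially on $f$.
    \item There is a morphism of 2-functors $\alpha_f:f_!\to f_*$, invertible for proper $f$.
    \item For separated $f$, there are natural isomorphisms
    \begin{gather*}
      f_!K\otimes L\cong f_!(K\otimes f^*L),\qquad Hom(f_!K,L)\cong f_*Hom(K,f^!L),\\
      f^!Hom(L,M)\cong Hom(f^*L,f^!M).
    \end{gather*}
    \item A strict closed immersion $i$ with complement $j$ gives a natural distinguished triangle $j_!j^!\to\id\to i_*i^*\to j_!j^![1]$.
    \item Let $f:X\to S$ be separated, let $g:T\to S$ be a morphism, and let $f'$ and $g'$ be their pullbacks. If one of $f$ and $g$ is strict or exact log smooth, there is a natural isomorphism $g^*f_!\cong f'_!g'^*$.
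  \end{enumerate}
\end{nonec}
\begin{thmc}[{Park \cite[\S 2.10]{Par17}}]\label{main}
  The statements {\rm (1)--(6)} of {\rm (\ref{six})}, and the properties {\rm (Htp--5), (Htp--6), (Htp--7)} of {\rm (\ref{htp})}, hold in every log motivic triangulated category.
\end{thmc}
\begin{nonec}
  Our proof gives (6) for every exact separated $f$. We do not assume that $g$ is of finite type or that twists are invertible. The Poincar\'e duality theorem of \cite[\S 8]{Par17} is a separate result with further hypotheses, and we do not treat it.
\end{nonec}
\begin{nonec}
  The proof in \cite[\S\S 3--6]{Par17} goes through duality. It builds Thom, transition, composition, and purity transformations for non strict morphisms, verifies their compatibilities, and proves Poincar\'e duality for a compactification of the node $\A_{\N^2}\to\A_\N$. The support property and base change are deduced from this. The properties (Htp--5) and (Htp--7) are then obtained by inductions on triangulations and faces of cones.

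  Park later rebuilt the theory for $\infty$-categories. After Gysin isomorphisms and purity transformations \cite{Par23}, the support property and the projection formula appear in \cite{Par24a}, and base change for $\Q$-integral $f$ or $g$ in \cite{Par24a,Par24b}. That series starts from different axioms, which include dividing Nisnevich descent and functors $f_\sharp$ for all log smooth morphisms. For Kummer \'etale sheaves, base change under an exactness condition is due to Kato and Nakayama \cite[5.1]{Nak97}, and the full formalism is established in \cite{Par26}. We use none of these results.
\end{nonec}
\begin{nonec}
  The main new step is (\ref{nodal}). Let $D$ measure the failure of base change or of the projection formula at the node $xy=t$. Pull $D$ back to a second copy $uv=t$ of the same curve. A log blow-up does not change $D$, and the small resolution of $xy=uv$ replaces the node by two disjoint nodes, one over $v=0$ and one over $u=0$. Hence $D$ splits into two summands. By homotopy invariance, an endomorphism of $D$ over the curve $uv=t$ is determined by its restriction to $u\neq 0$, and also by its restriction to $v\neq 0$. So both projectors are zero.

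  The rest is shortened by one device: we test vanishing by pushing forward to underlying schemes. This reduces the support property and the projection formula to the morphisms $X\to\ul X$. It also reduces (Htp--5) and (Htp--7) to a single contraction lemma for toric varieties.
\end{nonec}
\begin{nonec}
  Several ideas are taken from \cite{Par17}, and we prove them here in the form we need. These are generation by Kummer motives, conservativity of root covers, the reduction to the node by toric resolution, the deduction of (Htp--6) from the support property, and the use of (Htp--5) to compare a log point with a node. The small resolution also occurs in \cite[\S 5.4]{Par17}, where it makes the diagonal strict. The definition of $f_!$ is Nakayama's \cite[5.4]{Nak97}. The contraction lemma is a log version of a familiar principle, see \cite{Spr84}. In (\ref{kummer}) and (\ref{htp7}) we concentrate an object on a closed stratum by induction and then compute it globally, in the manner of Deligne \cite{Del77}.
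\end{nonec}
\begin{nonec}
  {\it Organization.} Section 2 recalls the axioms and the classical theory for strict morphisms, and defines the defect $D$. Section 3 contains the log geometry we need and the generation theorem. Section 4 treats the node and the support property. Section 5 completes the proof of (\ref{main}).
\end{nonec}
\begin{nonec}
  {\it Terminology and conventions for log schemes.}
  \begin{enumerate}[(1)]
    \item We work in a full category $\sS$ of noetherian fs log schemes over a base, as in \cite[\S 1]{Par17}. It is closed under finite sums and pullbacks along morphisms of finite type. With $S$, it contains the underlying scheme $\ul S$, the strict quasi-projective $S$-schemes, and the products $S\times\A_M$ for fs monoschemes $M$, such as fans. The underlying morphism of a separated morphism has a compactification in $\sS$.
    \item Fiber products and pushouts are fs. Immersions and \'etale morphisms are strict. The words proper, finite, and surjective refer to underlying schemes.
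    \item We write $\pi_X:X\to\ul X$ for the canonical morphism, which is proper. We write $X_T$ and $f_T$ for pullbacks to $T$, and $K|_Y$ for the pullback of an object $K$ to $Y$.
    \item We put $\Lambda=\ol{\cM}^\gp$. Its stalk at a geometric point $x$ is denoted by $\Lambda_x$.
  \end{enumerate}
\end{nonec}
\begin{nonec}
  {\it Terminology and conventions for monoids.} For an fs monoid $P$, we put $\ol P=P/P^*$, and $\A_P$ is ${\rm Spec}\,\Z[P]$ with the chart $P$. For sharp $P$, its origin is $\pt_P$. Let $\theta:P\to Q$ be a homomorphism of fs monoids.
  \begin{enumerate}[(1)]
    \item It is {\it exact} if $P=(\theta^\gp)^{-1}(Q)$, and {\it locally exact} if $P_{\theta^{-1}(G)}\to Q_G$ is exact for all faces $G$ of $Q$.
    \item It is {\it vertical} if every element of $Q$ divides an element of $\theta(P)$.
    \item A face $G$ of $Q$ is {\it $\theta$-critical} if $\theta^{-1}(G)=\theta^{-1}(Q^*)$.
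  \end{enumerate}
\end{nonec}

\section{Properties of log motivic triangulated categories}
\subsection{Log motivic categories}
\begin{df}[{\cite[\S 2.10]{Par17}}]\label{axioms}
  Let $\sT$ be a fibered category over $\sS$ of closed symmetric monoidal triangulated categories, in which each $f^*$ is monoidal and triangulated and has a right adjoint $f_*$. It is a {\it log motivic triangulated category} if the following hold.
  \begin{enumerate}
    \item[(eSm)] For exact log smooth $p$, the functor $p^*$ has a left adjoint $p_\sharp$, which commutes with all base changes and satisfies the projection formula.
    \item[(Adj)] For proper $f$, the functor $f_*$ has a right adjoint.
    \item[(Loc)] We have $\sT(\emptyset)=0$. For a closed immersion $i$ with complement $j$, the functor $i_*$ is fully faithful and the pair $(i^*,j^*)$ is conservative.
    \item[(Stab)] The Tate object $1_S(1)$ is $\otimes$-invertible.
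    \item[(Sep)] The pullbacks along a Kummer \'etale cover are jointly conservative.
    \item[(Htp--1)] For the projection $p:S\times\A^1\to S$, we have $\id\xrightarrow{\sim}p_*p^*$.
    \item[(Htp--2)] If $f$ is exact log smooth and $j$ is the inclusion of the open set where $f$ is vertical, then $f^*\xrightarrow{\sim}j_*j^*f^*$.
    \item[(Htp--3)] Let $P$ be an fs chart of $S$. Let $\theta:P\to Q$ be injective, locally exact, and vertical, with the torsion of ${\rm coker}\,\theta^\gp$ of order invertible on $S$. For a $\theta$-critical face $G$, consider
    \[S\times_{\A_P}\A_{Q_G}\xrightarrow{j}S\times_{\A_P}\A_Q\xrightarrow{f}S.\]
    Then $f_*f^*\xrightarrow{\sim}f_*j_*j^*f^*$.
    \item[(Htp--4)] If $f$ is a surjective proper log \'etale monomorphism, then $f^*$ is fully faithful.
    \item[(Gen)] There is a set $\tau$ of Cartesian sections of $\sT$, called twists, such that $\sT(S)$ is generated by the objects $p_\sharp(i_V)$ for $p:V\to S$ exact log smooth and $i\in\tau$.
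    \item[(${\rm Supp}_\N$)] If $S$ has trivial log structure, then $S\times\A_\N\to S\times\A^1$ has the support property.
  \end{enumerate}
  Here a family {\it generates} if only the zero object is right orthogonal to all its shifts. A proper morphism $f:X\to S$ has the {\it support property} if $Ex:j_\sharp f_{U*}\to f_*j'_\sharp$ is invertible for every open immersion $j:U\to S$, where $j'$ is the pullback of $j$. We have stated (Htp--1)--(Htp--3) in their right adjoint forms.
\end{df}
\begin{none}\label{htp}
  From now on, we fix such a $\sT$. The homotopy properties to be proved are the following.
  \begin{enumerate}
    \item[(Htp--5)] If $\ul f$ is an isomorphism and $f$ is bijective on the stalks of $\Lambda$, then $f^*$ is an equivalence.
    \item[(Htp--6)] For $S\times\pt_\N\xrightarrow{i}S\times\A_\N\xrightarrow{f}S$, we have $f_*f^*\xrightarrow{\sim}f_*i_*i^*f^*$.
    \item[(Htp--7)] In the situation of (Htp--3), we have $f_!j_\sharp j^*f^*\xrightarrow{\sim}f_!f^*$.
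  \end{enumerate}
\end{none}
\begin{none}\label{formal}
  We will use these formal consequences of the axioms.
  \begin{enumerate}[(1)]
    \item By (eSm) and adjunction, every $f_*$ commutes with exact log smooth base change.
    \item By (Loc), there is a natural distinguished triangle $j_\sharp j^*\to\id\to i_*i^*\to j_\sharp j^*[1]$. Moreover, $\sT$ is additive and $\sT(S)\simeq\sT(S_{\rm red})$, see \cite[\S 2.3]{CD19}. An object vanishing off a closed subscheme $i:Z\to S$ lies in the image of $i_*$, and we say that it is {\it supported} on $Z$.
    \item A proper morphism $f:X\to S$ has the support property if and only if, for all closed $Z\subset S$,
    \[K|_{f^{-1}(Z)}=0\quad\Longrightarrow\quad (f_*K)|_Z=0.\]
    Indeed, $Ex$ is invertible over $U=S-Z$, and its source vanishes on $Z$. Thus the property is stable under composition and \'etale local on $S$. It implies that $f_*$ commutes with base change along closed immersions, as one checks on the two outer terms of the triangle in (2).
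    \item Let $F\to G$ be a natural transformation between functors that have right adjoints. If it is invertible on the shifts of a generating family, then it is invertible. Indeed, the generators show that the induced transformation of right adjoints is invertible.
  \end{enumerate}
\end{none}

\subsection{Strict morphisms}
\begin{none}\label{strict}
  Let $g:T\to S$ be any morphism. On $\ul S$-schemes $W$ of finite type, the fibered categories
  \[W\mapsto\sT(W\times_{\ul S}S),\qquad W\mapsto\sT(W\times_{\ul S}T)\]
  are motivic triangulated categories in the sense of \cite[2.4.45]{CD19}, and $(g^*,g_*)$ is a premotivic adjunction between them. So the theory of Ayoub \cite{Ayo07} and Cisinski--D\'eglise \cite[2.2.14, 2.4.50, 2.4.53]{CD19} for ordinary schemes gives the following.
  \begin{enumerate}[(1)]
    \item The statements (1)--(4) of (\ref{six}) hold for strict separated morphisms $h$, and $h_!=h_\sharp$ for open immersions.
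    \item For such $h$ and arbitrary $g$, there is an isomorphism $g^*h_!\cong h'_!g'^*$. It is compatible with $\alpha$ and with horizontal and vertical pasting of squares. For proper $h$ and for open immersions, it is the usual exchange isomorphism.
  \end{enumerate}
\end{none}

\subsection{Defects}
\begin{df}
  A {\it test} on $S$ consists of a morphism $T\to S$ and an object $L\in\sT(T)$. It induces the test $(Y_T,L|_{Y_T})$ on every $Y$ of finite type over $S$. For a proper morphism $f:X\to S$ and $K\in\sT(X)$, the {\it defect} $D_f(K)\in\sT(T)$ is a cone of the canonical morphism
  \[\varepsilon_f:(f_*K)|_T\otimes L\longrightarrow f_{T*}(K|_{X_T}\otimes L|_{X_T}).\]
  We use only its isomorphism class. We say that $f$ is {\it good} if $D_f(K)=0$ for all $K$ and all tests.
\end{df}
\begin{none}
  A good morphism satisfies base change along every morphism, so it has the support property. Strict proper morphisms are good by (\ref{strict}).
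\end{none}
\begin{lemma}\label{defect}
  Let $h:Y\to X$ and $f:X\to S$ be proper, and fix a test on $S$.
  \begin{enumerate}[\rm (1)]
    \item For $K\in\sT(Y)$, there is a distinguished triangle
    \[D_f(h_*K)\to D_{fh}(K)\to f_{T*}D_h(K)\to D_f(h_*K)[1].\]
    In particular, compositions of good morphisms are good.
    \item If $h^*$ and $h_T^*$ are fully faithful, then $D_{fh}(h^*K)\cong D_f(K)$ for $K\in\sT(X)$.
    \item Let $S'\to S$ be of finite type, and denote pullbacks to $S'$ by a prime. Suppose that base change holds for $f$ along $S'\to S$ and for $f_T$ along $T'\to T$, as it does when $S'\to S$ is exact log smooth. Then $D_f(K)|_{T'}\cong D_{f'}(K|_{X'})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $\Phi_X(K)=K|_{X_T}\otimes L|_{X_T}$. Then $\varepsilon_f:\Phi_Sf_*\to f_{T*}\Phi_X$ is the mate of the isomorphism $f_T^*\Phi_S\cong\Phi_Xf^*$. Mates are compatible with pasting, so $\varepsilon_{fh}=f_{T*}\varepsilon_h\circ\varepsilon_fh_*$. Now (1) is the octahedral axiom. The composition
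  \[\Phi_XK\xrightarrow{ad}\Phi_Xh_*h^*K\xrightarrow{\varepsilon_h}h_{T*}\Phi_Yh^*K\cong h_{T*}h_T^*\Phi_XK\]
  is the unit. In the situation of (2) we thus have $D_h(h^*K)=0$, and (1) applies. In (3), pasting shows that the two base change isomorphisms identify $\varepsilon_f|_{T'}$ with $\varepsilon_{f'}$.
\end{proof}

\section{Some results on log geometry and motives}
\subsection{Charts and virtual isomorphisms}
\begin{none}\label{facts}
  We use the following standard facts of log geometry.
  \begin{enumerate}[(1)]
    \item Exact, Kummer, log smooth, proper, and finite morphisms are each stable under composition and base change. Exact homomorphisms of fs monoids are stable under pushout. Exact morphisms are injective on the stalks of $\Lambda$. Kummer morphisms are exact, and so are all morphisms whose target has trivial log structure. See \cite[\S I.4, \S III.2, \S IV.3]{Ogu18}.
    \item If $X\to S$ or $T\to S$ is exact, then any two points of $X$ and $T$ with the same image in $S$ come from a point of $X_T$ \cite[2.2.2]{Nak97}.
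    \item Let $V\to S$ be exact log smooth, let $v$ be a geometric point over $s$, and let $P$ be an fs chart of $S$ with $\ol P=\ol\cM_s$. Then an \'etale neighborhood of $v$ is \'etale over $S\times_{\A_P}\A_Q$, where $\theta:P\to Q$ is injective and locally exact, $\ol Q=\ol\cM_v$, and the torsion of ${\rm coker}\,\theta^\gp$ has order invertible at $s$. Over the open set where this order is invertible, $S\times_{\A_P}\A_Q\to S$ is exact log smooth. This is Kato's criterion \cite[IV.3.3.1]{Ogu18}; for local exactness see \cite[1.3]{Nak09} and \cite[I.4.7.7]{Ogu18}.
    \item Let $P$ be sharp. For a subdivision $\Sigma$ of its dual cone, every pullback of $\A_\Sigma\to\A_P$ is a surjective proper log \'etale monomorphism \cite[\S III.2.6]{Ogu18}. Smooth subdivisions exist \cite[11.1.9]{CLS11}.
  \end{enumerate}
\end{none}
\begin{df}
  A {\it virtual isomorphism} is a finite bijective morphism that induces isomorphisms on residue fields and on the stalks of $\Lambda$. The term is used in \cite{Par26} for the morphisms of (Htp--5); our class is slightly larger.
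\end{df}
\begin{lemma}\label{virtual}
  Let $f:X\to S$ be a virtual isomorphism.
  \begin{enumerate}[\rm (1)]
    \item If a pullback $f_T$ is surjective, it is a virtual isomorphism. This applies when $T\to S$ is exact.
    \item There is a finite partition of $S$ into reduced locally closed subschemes $S_i$ such that, \'etale locally on $S_i$, the morphism $(X_{S_i})_{\rm red}\to S_i$ has the form $B\times\pt_Q\to B\times\pt_P$. Here $B$ has trivial log structure, and $P\subset Q$ are sharp with $P^\gp=Q^\gp$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The morphism $f_T$ is finite. The other conditions ignore nilpotents and can be checked over separably closed points of $T$. So we may assume that $\ul T=\ul S=\ul X={\rm Spec}\,k$ with $k$ separably closed. Then $\cM_S^\gp=\cM_X^\gp$. Let $N\subset\cM_T^\gp$ be the saturation of the monoid generated by $\cM_T$ and the image of $\cM_X$. The log structure of $X_T$ is associated with $N$, and its ring $R\neq0$ is generated over $k$ by the image of $N$.

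  Every $a\in N$ has a power of the form $mm'$ with $m\in\cM_T$ and $m'\in\cM_X$. If $m$ or $m'$ is not a unit, then $a$ is nilpotent in $R$. Otherwise $a\in k^*$, since $\cM_T^\gp/k^*$ is torsion free. Thus $R_{\rm red}=k$ and $\ol\cM_{X_T}=N/k^*$, as required. The last assertion follows from (\ref{facts}(2)).

  (2) By noetherian induction, choose the partition so that $(X_{S_i})_{\rm red}\to S_i$ is an isomorphism on underlying schemes and both sheaves $\ol\cM$ are locally constant. \'Etale locally they are constant, with values $P\subset Q$, and the common surjection $\cM^\gp\to\Lambda$ has a splitting. The splitting gives compatible charts. Nonzero elements of $P$ and $Q$ map to functions vanishing at every point, hence to $0$.
\end{proof}

\subsection{Root covers}
\begin{none}
  For $t\in\Gamma(S,\cM_S)$ and $n\geq1$, let
  \[p:C_n(t)=S\times_{\A_\N}\A_{\N^2}\longrightarrow S\]
  be the curve $uv^n=t$, defined by $\N\to\N^2$, $1\mapsto(1,n)$. It is exact log smooth, and it has the section $u=t$, $v=1$. The open set $\{u\neq0\}$ is Kummer log smooth over $S$. A {\it root cover} is a finite composition of morphisms of the form $\{u\neq0\}\to S$. Root covers are stable under base change.
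\end{none}
\begin{lemma}\label{curve}
  Let $j:U\to C_n(t)$ be the inclusion of $\{u\neq0\}$ or of $\{v\neq0\}$. Then $p_*p^*\to p_*j_*j^*p^*$ is an isomorphism. If $r$ is a root cover, then every $K$ is a retract of $r_*r^*K$; in particular, $r^*$ is conservative.
\end{lemma}
\begin{proof}
  Both axes of $\N^2$ are critical faces. So (Htp--3) shows that $(pj)_\sharp1\to p_\sharp1$ is invertible when the base is $\ul S\times\A_\N$ and $t$ is the coordinate. By (eSm), we can pull this back to $S$ and tensor with any object, which gives $p_\sharp j_\sharp j^*p^*\xrightarrow{\sim}p_\sharp p^*$. Now take right adjoints. Since $p$ has a section, $K$ is a retract of $p_*p^*K\cong(pj)_*(pj)^*K$. The last assertion follows by iteration.
\end{proof}
\begin{lemma}\label{roots}
  Assume that $S$ has a chart. Let $f:X\to S$ be of finite type and injective on the stalks of $\Lambda$. Then there is a root cover $S'\to S$ such that $f_{S'}$ is injective on the stalks of $\Lambda$, and its cokernels are those of $f$ modulo torsion. In particular, if $f$ is Kummer, then $f_{S'}$ is strict.
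\end{lemma}
\begin{proof}
  Since $X$ is noetherian, some $n\geq1$ kills the torsion of all the cokernels. Let $S'$ be the root cover defined by $n$ and generators $t_1,\dots,t_k$ of the chart. Let $x'$ be a geometric point of $X_{S'}$, lying over $x$, $s'$, and $s$. Root covers are Kummer, so $\Lambda_{s'}$ and $\Lambda_{x'}$ embed in $\Lambda_x\otimes\Q$. They are obtained from $\Lambda_s$ and $\Lambda_x$ by adjoining the elements $t_i/n$. Hence $\Lambda_{s'}=\frac1n\Lambda_s$ and $\Lambda_{x'}=\Lambda_x+\frac1n\Lambda_s$, and the assertion follows.
\end{proof}

\subsection{Generating motives}
\begin{none}\label{acyclic}
  Let $K\in\sT(S)$, and let $V\to S$ be a morphism. We say that $K$ is {\it acyclic on $V$} if $\pi_{V*}(K|_V)=0$.
  \begin{enumerate}[(1)]
    \item Acyclicity on $V$ implies acyclicity on every strict smooth $V'\to V$, and it can be checked on an \'etale cover of $V$. This follows from (\ref{formal}(1)) and (Sep), since $V'=V\times_{\ul V}\ul{V'}$.
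    \item Acyclicity on a root cover $r:V'\to V$ implies acyclicity on $V$. Indeed, $\pi_{V*}(K|_V)$ is a retract of $\ul r_*\pi_{V'*}(K|_{V'})$ by (\ref{curve}).
    \item If $K$ is acyclic on all exact log smooth $p:V\to S$, then $K=0$. This follows from (Gen), since ${\rm Hom}(p_\sharp(i_V)[n],K)={\rm Hom}(i_{\ul V}[n],\pi_{V*}(K|_V))$.
  \end{enumerate}
\end{none}
\begin{prop}\label{kummer}
  If $K\in\sT(S)$ is acyclic on all Kummer log smooth $V\to S$, then $K=0$.
\end{prop}
\begin{proof}
  We show that $K$ is acyclic on every exact log smooth $V\to S$, by induction on the maximal rank $d$ of $\Lambda$ on $V$. The induction starts with $V=\emptyset$. By (\ref{facts}(3)) and (\ref{acyclic}(1)), we may localize $S$ and replace $V$ by $Y=S\times_{\A_P}\A_Q$, where $P\subset Q$ is as in (\ref{facts}(3)) and $\ol Q$ has rank at most $d$. Let $Y_0\subset Y$ be the closed subscheme defined by the ideal $Q-Q^*$. By induction, $K$ is acyclic on $Y-Y_0$.\\[4pt]
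  (I) {\it The Kummer part of the chart.} Let $\Pi$ be the group of elements of $Q^\gp$ with a positive multiple in $P^\gp+Q^*$. Put $P'=Q\cap\Pi$, which is fs by Gordan's lemma. Let $a\in\Pi$, say $na\in p_1-p_2+Q^*$ with $p_1,p_2\in P$. Then $a+p_2\in Q$ by saturation, so $P'^\gp=\Pi$. If moreover $a\in Q_G$ for a face $G$, then $p_1-p_2\in P_{P\cap G}$ by local exactness, so $a\in P'_{P'\cap G}$.

  Thus $P'\to Q$ is locally exact, with $Q^\gp/P'^\gp$ torsion free. The case $G=Q^*$ also shows that $\ol P\to\ol{P'}$ is Kummer. Therefore $S'=S\times_{\A_P}\A_{P'}$ is Kummer log smooth over $S$, and $f:Y\to S'$ is exact log smooth. If $P'=Q$ we are done, so assume $P'\neq Q$.\\[4pt]
  (II) {\it Moving away from $Y_0$.} We claim that there is an open immersion $j:U\to Y$ missing $Y_0$ with $f_*f^*\cong f_*j_*j^*f^*$. If $P'\to Q$ is not vertical, the vertical locus works by (Htp--2).

  Otherwise, by (Htp--3), we only need a critical face $G\neq Q^*$. Choose rational linear forms $\phi$ and $\psi$ on $\ol Q^\gp$ such that $\phi$ is positive on $Q-Q^*$, while $\psi$ vanishes on $P'$ and is negative somewhere on $Q$. Let $\lambda$ be maximal with $\phi+\lambda\psi\geq0$ on $Q$. The face on which $\phi+\lambda\psi$ vanishes is critical and contains a nonunit.\\[4pt]
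  (III) {\it Final step of the proof.} The object $F=\pi_{Y*}(K|_Y)$ is supported on $\ul{Y_0}$. By (II),
  \[\ul f_*F\cong\pi_{S'*}f_*(K|_Y)\cong\pi_{S'*}f_*j_*(K|_U)\cong\ul f_*\ul j_*\pi_{U*}(K|_U)=0.\]
  Since $Q^*\subset P'$, the morphism $\ul{Y_0}\to\ul{S'}$ is a closed immersion. Hence $F=0$.
\end{proof}
\begin{cor}\label{generators}
  Assume that $S$ has a chart. Then $\sT(S)$ is generated by the objects $K$ such that $K|_{S'}\cong\pi_{S'}^*A$ for some root cover $S'\to S$ and some $A\in\sT(\ul{S'})$.
\end{cor}
\begin{proof}
  By (\ref{kummer}) and adjunction, the objects $p_\sharp\pi_V^*A$ generate, for $p:V\to S$ Kummer log smooth and $A\in\sT(\ul V)$. By (\ref{roots}), $p$ becomes a strict smooth morphism $p':V'\to S'$ over some root cover. Then (eSm) gives $(p_\sharp\pi_V^*A)|_{S'}\cong\pi_{S'}^*\ul{p'}_\sharp(A|_{\ul{V'}})$.
\end{proof}

\section{Support property}
\subsection{Nodal morphisms}
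\begin{df}
  Let $E=\A^2\times_{\A^1}\A_\N$ be the plane ${\rm Spec}\,\Z[x,y]$ with the chart $1\mapsto xy$. The diagonal $\N\to\N^2$ defines a morphism $\nu:\A_{\N^2}\to E$, which is the identity on underlying schemes. A morphism $S\to E$ is a triple $(a_1,a_2,t)$, where $a_1$ and $a_2$ are functions and $t\in\Gamma(S,\cM_S)$ has image $a_1a_2$. The pullback $X\to S$ of $\nu$ is called the {\it nodal morphism} attached to this triple.
\end{df}
\begin{thm}\label{nodal}
  Nodal morphisms are good.
\end{thm}
\begin{proof}
  (I) {\it The small resolution.} Let $Y=\A_{\N^2}\times_{\A_\N}\A_{\N^2}$ be the toric threefold $xy=uv$. Let $\widetilde Y\to Y$ be the subdivision along the hyperplane $x=u$. It is covered by two copies of $\A_{\N^3}$:
  \[(u,w,y)\ \text{ with }x=uw,\ v=wy;\qquad (x,w',v)\ \text{ with }u=xw',\ y=w'v.\]
  They are glued by $w'=w^{-1}$. Put $N_1=\{w=y=0\}$ and $N_2=\{w'=x=0\}$. These sets are closed and disjoint, as they are closed in the fibers of $w:\widetilde Y\to\mathbb P^1$ over $0$ and $\infty$. We have $v=0$ on $N_1$ and $u=0$ on $N_2$.

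  Let $Y^s$ and $\widetilde Y^s$ be the underlying schemes of $Y$ and $\widetilde Y$, with the log structure pulled back from the $(u,v)$-plane $\A_{\N^2}$. Then $Y^s=E\times_{\A_\N}\A_{\N^2}$, and $Y\to Y^s$ is a pullback of $\nu$. The morphism $\widetilde Y^s\to Y^s$ is strict and proper. The formulas $v=wy$ and $u=xw'$ show that $\widetilde Y\to\widetilde Y^s$ is an isomorphism outside $N_1\cup N_2$.\\[4pt]
  (II) {\it Splitting the defect.} Let $f:X\to S$ be attached to $(a_1,a_2,t)$. Fix a test $(T,L)$ and $K\in\sT(X)$, and put $D=D_f(K)$. Let $S'=C_1(t)=S\times_EY^s$, and denote pullbacks to $S'$ by a prime. The left square below, pulled back along $S'\to Y^s$, gives the right square.
  \[\begin{tikzcd}
    \widetilde Y\arrow[r]\arrow[d]&\widetilde Y^s\arrow[d]\\
    Y\arrow[r]&Y^s
  \end{tikzcd}\qquad\qquad
  \begin{tikzcd}
    \widetilde X\arrow[r,"\widetilde f"]\arrow[d,"b"']&\widetilde S\arrow[d,"h"]\\
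    X'\arrow[r,"f'"]&S'
  \end{tikzcd}\]
  The morphism $S'\to S$ is exact log smooth, the functors $b^*$ and $b_{T'}^*$ are fully faithful by (Htp--4), and $h$ is good because it is strict and proper. Parts (3), (2), and (1) of (\ref{defect}) now give in turn
  \[D|_{T'}\cong D_{f'}(K')\cong D_{h\widetilde f}(b^*K')\cong h_{T'*}D_{\widetilde f}(b^*K').\]
  By (\ref{defect}(3)), the object $D_{\widetilde f}(b^*K')$ vanishes where $\widetilde f$ is an isomorphism. So it is the sum of an object supported over $N_1$ and an object supported over $N_2$. Therefore
  \[D|_{T'}\cong D_1\oplus D_2,\qquad D_1|_{\{v\neq0\}}=0,\qquad D_2|_{\{u\neq0\}}=0.\]
  (III) {\it Final step of the proof.} We have $T'=C_1(t|_T)$. If $U$ is $\{v\neq0\}$ or $\{u\neq0\}$, the restriction
  \[{\rm End}(D|_{T'})\longrightarrow{\rm End}(D|_U)\]
  is bijective by (\ref{curve}) and adjunction. Each of the projectors onto $D_1$ and $D_2$ restricts to zero on one of these open sets, so both are zero. Thus $D|_{T'}=0$. Since $T'\to T$ has a section, $D=0$.
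\end{proof}

\subsection{Proof of the support property}
\begin{thm}\label{supp}
  Every proper morphism has the support property.
\end{thm}
\begin{proof}
  We use the criterion (\ref{formal}(3)).\\[4pt]
  (I) {\it The morphism $\pi_X$ when $X$ has a chart $\N^r$.} Let $a_1,\dots,a_r$ be the images of the basis in $\cO_X$. The case $r=0$ is trivial. For $r=1$, consider the closed immersion $\gamma:X\to\ul X\times\A_\N$ given by the chart. If $K$ vanishes on a closed set $Z$, then $\gamma_*K$ vanishes on $\gamma(Z)$. By (${\rm Supp}_\N$), so does its direct image $\ul\gamma_*\pi_{X*}K$ on $\ul X\times\A^1$. Hence $\pi_{X*}K$ vanishes on $Z$.

  For $r\geq2$, let $X_1$ be $\ul X$ with the chart $\N^{r-1}$ given by $a_1a_2,a_3,\dots,a_r$, and let $t$ be its first basis element. Then $X\to X_1$ is the nodal morphism attached to $(a_1,a_2,t)$. We conclude by (\ref{nodal}) and induction on $r$.\\[4pt]
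  (II) {\it The morphism $\pi_X$ in general.} The question is \'etale local, so we may assume that $X$ has a sharp chart. A smooth subdivision gives $b:Y\to X$ such that $Y$ locally has charts $\N^r$. By (Htp--4),
  \[\pi_{X*}K\cong\pi_{X*}b_*b^*K\cong\ul b_*\pi_{Y*}b^*K.\]
  Both $\pi_Y$ and $\ul b$ have the support property, so this vanishes on every closed set on which $K$ does.\\[4pt]
  (III) {\it Final step of the proof.} Let $f:X\to S$ be proper, let $i:Z\to S$ be a closed immersion, and assume $K|_{f^{-1}(Z)}=0$. Put $F=i_*i^*f_*K$. By (II), $\pi_{S*}$ commutes with restriction to $\ul Z$. Hence
  \[\pi_{S*}F\cong\ul i_*\ul i^*\pi_{S*}f_*K\cong\ul i_*\ul i^*\ul f_*\pi_{X*}K,\]
  which is zero because $\pi_X$ and $\ul f$ have the support property. The formation of $F$ commutes with exact log smooth base change $V\to S$, so $F$ is acyclic on every such $V$. By (\ref{acyclic}(3)), $F=0$.
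\end{proof}
\begin{none}\label{covering}
  It follows that proper direct images commute with base change along immersions. Call a family $\{S_i\to S\}$ a {\it covering} if each member is a composition of immersions and exact log smooth morphisms, and the pullback functors are jointly conservative after every base change. \'Etale covers, root covers, and finite partitions into reduced locally closed subschemes are coverings. By (\ref{defect}(3)), a proper morphism is good if its pullbacks to the members of a covering are good.
\end{none}

\section{Base change and homotopy properties}
\subsection{Homotopy property 6}
\begin{thm}\label{htp6}
  The property {\rm (Htp--6)} holds, and $S\times\pt_\N\to S$ is a covering.
\end{thm}
\begin{proof}
  Let $k$ and $j$ be the inclusions of $S\times\Gm$ in $S\times\A_\N$ and $S\times\A^1$, and let $f$ and $p$ be the projections of the latter two to $S$. By (Loc), the property (Htp--6) means $f_*k_\sharp k^*f^*=0$. The support property for $S\times\A_\N\to S\times\A^1$ identifies this functor with $p_*j_\sharp j^*p^*$, which is zero by (Loc) and (Htp--1).

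  Since $f$ has a section, $K$ is a retract of $f_*f^*K\cong f_*i_*i^*f^*K$. So $(fi)^*$ is conservative, for every $S$.
\end{proof}
\begin{none}
  For the rest of this subsection, fix $B$ with trivial log structure and $A\in\sT(B)$. For $q:Y\to B$, put $H(Y)=q_*q^*A$. This is contravariant in $Y$.
\end{none}
\begin{lemma}\label{contraction}
  Let $Z\subset Y$ be a closed subscheme with complement $j:U\to Y$. Suppose that a $B$-morphism $m:Y\times\A_\N\to Y$ satisfies $m(-,1)=\id$ and $m^{-1}(U)=U\times\Gm$. Then $H(Y)\to H(Z)$ is an isomorphism.
\end{lemma}
\begin{proof}
  Put $K=j_\sharp j^*q^*A$; we must show $q_*K=0$. Let $f:Y\times\A_\N\to Y$ be the projection, and let $k$ be the inclusion of $Y\times\Gm$. Both $m^*K$ and $k_\sharp k^*f^*K$ are the extension by zero of $A|_{U\times\Gm}$. So $f_*m^*K=0$ by (Htp--6). Since $m$ has a section and $qm=qf$, the object $q_*K$ is a retract of $q_*m_*m^*K\cong q_*f_*m^*K=0$.
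\end{proof}
\begin{cor}\label{torus}
  For a sharp fs monoid $P$, the restrictions
  \[H(B\times\pt_P)\longleftarrow H(B\times\A_P)\longrightarrow H(B\times\A_{P^\gp})\]
  are isomorphisms.
\end{cor}
\begin{proof}
  The right arrow is invertible by (Htp--2). For the left one, choose $\phi:P\to\N$ with $\phi^{-1}(0)=0$, and apply (\ref{contraction}) to the morphism defined by $(\id,\phi):P\to P\oplus\N$.
\end{proof}

\subsection{Homotopy property 5}
\begin{thm}\label{htp5}
  If $f:X\to S$ is a virtual isomorphism, then $f^*$ is an equivalence. In particular, {\rm (Htp--5)} holds.
\end{thm}
\begin{proof}
  (I) {\it The unit on $\pi_S^*A$.} Let $F$ be a cone of $\pi_S^*A\to f_*f^*\pi_S^*A$. We first show $\pi_{S*}F=0$. By (\ref{covering}), the formation of this object commutes with base change along immersions and \'etale morphisms. So by (\ref{virtual}(2)) we may assume that $f$ is $B\times\pt_Q\to B\times\pt_P$. Then $\pi_{S*}F$ is a cone of $H(B\times\pt_P)\to H(B\times\pt_Q)$. This morphism is invertible by (\ref{torus}), whose arrows are natural for the inclusion $P\subset Q$, because $P^\gp=Q^\gp$.

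  For exact log smooth $V\to S$, the same applies to $f_V$ by (\ref{virtual}(1)). Hence $F=0$ by (\ref{acyclic}(3)).\\[4pt]
  (II) {\it Full faithfulness.} The invertibility of the unit and counit is \'etale local on $S$, so from now on we assume that $S$ has a chart. By (Adj), the functor $f_*f^*$ has a right adjoint. So by (\ref{formal}(4)), it suffices to check the unit on the generators in (\ref{generators}). This can be done over a root cover, where (I) applies.\\[4pt]
  (III) {\it Final step of the proof.} It remains to show that $f_*K=0$ implies $K=0$. By (\ref{kummer}), it suffices to show that $K$ is acyclic on each Kummer log smooth $V\to X$. Apply (\ref{roots}) to $V\to S$. Over the resulting root cover we get
  \[V'\longrightarrow X'\xrightarrow{f'}S',\]
  where $f'$ is a virtual isomorphism and the composition is bijective on the stalks of $\Lambda$. So the Kummer morphism $V'\to X'$ is strict smooth. We have
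  \[\ul{f'}_*\pi_{X'*}(K|_{X'})\cong\pi_{S'*}((f_*K)|_{S'})=0.\]
  The functor $\ul{f'}_*$ is conservative, since it becomes an equivalence over each stratum in (\ref{virtual}(2)). Thus $K$ is acyclic on $X'$. By (\ref{acyclic}(1),(2)), it is acyclic on $V'$ and then on $V$.
\end{proof}

\subsection{Base change and projection formula}
\begin{thm}\label{exact}
  Every exact proper morphism $f:X\to S$ is good.
\end{thm}
\begin{proof}
  Let $q_d:S\times\pt_{\N^d}\to S$ be the projection.\\[4pt]
  (I) {\it Reduction method.} Suppose that $f=q_dw$ for a virtual isomorphism $w$. For any $T\to S$, the morphism $f_T$ is surjective by (\ref{facts}(2)). So $w_T$ is surjective, and hence a virtual isomorphism. By (\ref{htp5}) and (\ref{defect}(2)), the functor $w^*$ is an equivalence and $D_f(w^*K)\cong D_{q_d}(K)$. Thus $f$ is good if and only if $q_d$ is.\\[4pt]
  (II) {\it The morphisms $q_d$ are good.} By composition, we may assume $d=1$. After the covering $S\times\pt_\N\to S$, we may assume that there is a morphism $t:S\to\pt_\N$. Pull back along $t$ the sequence
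  \[\pt_{\N^2}\xrightarrow{(xy,\,x)}\pt_\N\times\pt_\N\xrightarrow{{\rm pr}_1}\pt_\N.\]
  Its first arrow is a virtual isomorphism and its composition is exact. So by (\ref{facts}(2)) and (\ref{virtual}(1)), we get an exact morphism $q_1w$ with $w$ a virtual isomorphism. This is the nodal morphism attached to $(0,0,t)$. By (\ref{nodal}) and (I), $q_1$ is good.\\[4pt]
  (III) {\it Final step of the proof.} By (\ref{covering}) and (\ref{roots}), we may assume that the cokernels of $f$ on the stalks of $\Lambda$ are torsion free. Since $\ul X\times_{\ul S}S\to S$ is strict and proper, we may replace $S$ by $\ul X\times_{\ul S}S$ and assume $\ul X=\ul S$. After a partition and an \'etale cover, $\ul S$ is reduced, and $\ol\cM_S$ and $\ol\cM_X$ are constant with values $P\subset Q$.

  The image $(Q+P^\gp)/P^\gp$ of $Q$ is an fs monoid generating the lattice $Q^\gp/P^\gp$. It contains a basis: if the lattice is nonzero, extend a primitive interior element to a basis, and add large multiples of it to the other members. \'Etale locally, lift this basis to sections $m_1,\dots,m_d$ of $\cM_X$. They are nowhere units, so they map to $0$ in $\cO_X$. They define a virtual isomorphism $X\to S\times\pt_{\N^d}$, and we conclude by (I) and (II).
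\end{proof}
\begin{prop}\label{proper}
  Every proper morphism $f:X\to S$ satisfies the projection formula, and base change along every strict morphism.
\end{prop}
\begin{proof}
  Let $T\to S$ be strict, and let $D=D_f(K)$ be the defect for a test $(T,\pi_T^*A)$. This test is induced by the test $(\ul T,A)$ on $\ul S$. The morphisms $\pi_S$ and $\pi_Sf$ are exact and proper, hence good. So $\pi_{T*}D=0$ by (\ref{defect}(1)). By (\ref{defect}(3)), the same argument shows that $D$ is acyclic on $V_T$ for every exact log smooth $V\to S$.

  Apply (\ref{facts}(3)) to local charts of $T$ that come from $S$. It shows that every exact log smooth $T$-scheme is, \'etale locally, \'etale over some $V_T$. Hence $D=0$ by (\ref{acyclic}(1),(3)). The case $A=1$ is base change.

  The case $T=S$ is the projection formula $f_*K\otimes L\cong f_*(K\otimes f^*L)$ for $L=\pi_S^*A$. For general $L$, we may assume that $S$ has a chart. As functors of $L$, both sides have right adjoints by (Adj). So we may take for $L$ one of the generators in (\ref{generators}), and passing to a root cover finishes the proof.
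\end{proof}

\subsection{Exceptional direct images}
\begin{none}
  A separated morphism $f:X\to S$ factors canonically as
  \[X\xrightarrow{c_f}\ul X\times_{\ul S}S\xrightarrow{f^s}S,\]
  with $c_f$ proper and $f^s$ strict. Using (\ref{strict}), we put $f_!=f^s_!c_{f*}$ and $\alpha_f=\alpha_{f^s}c_{f*}$.
\end{none}
\begin{thm}\label{formalism}
  The statements {\rm (1)--(6)} of {\rm (\ref{six})} hold. Moreover, {\rm (6)} holds whenever $f$ is exact.
\end{thm}
\begin{proof}
  The functor $f_!$ has a right adjoint by (Adj), and $\alpha_f$ is invertible for proper $f$. For separated morphisms $g:X\to Y$ and $f:Y\to S$, consider the Cartesian square
  \[\begin{tikzcd}
    \ul X\times_{\ul Y}Y\arrow[r,"c'"]\arrow[d,"g^s"']&\ul X\times_{\ul S}S\arrow[d,"h"]\\
    Y\arrow[r,"c_f"]&\ul Y\times_{\ul S}S.
  \end{tikzcd}\]
  The isomorphism $c_f^*h_!\cong g^s_!c'^*$ of (\ref{strict}(2)) has a mate $Ex:h_!c'_*\to c_{f*}g^s_!$. For proper $h$, this is the tautological isomorphism. For an open immersion $h$, it is invertible by (\ref{supp}). Compactifying $\ul g$ and pasting, we see that it is always invertible. We obtain
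  \[(fg)_!\cong f^s_!h_!c'_*c_{g*}\xrightarrow{\ Ex\ }f^s_!c_{f*}g^s_!c_{g*}=f_!g_!.\]
  Being a mate, $Ex$ inherits the compatibilities in (\ref{strict}(2)). Those with horizontal and vertical pasting give the cocycle condition, and the one with $\alpha$ makes $\alpha$ a morphism of 2-functors. Passing to right adjoints gives the 2-functor $f\mapsto f^!$. This proves (1)--(3).

  The first isomorphism in (4) combines the projection formulas for $f^s$ and $c_f$, given by (\ref{strict}) and (\ref{proper}). The other two follow by adjunction. The statement (5) is (\ref{formal}(2)).

  For (6), the strict part is covered by (\ref{strict}(2)). So by (2) and (3), it suffices to treat $c_f$ and the pullback of $g$. If $f$ is exact, then so is $c_f$, and (\ref{exact}) applies. If $g$ is strict, (\ref{proper}) applies. If $g$ is exact log smooth, (\ref{formal}(1)) applies.
\end{proof}

\subsection{Homotopy property 7}
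\begin{lemma}\label{cone}
  Let $B$ have trivial log structure, and let $Q$ be an fs monoid that is not a group. Then $q_!1=0$ for the projection $q:B\times\A_Q\to B\times\A_{Q^*}$.
\end{lemma}
\begin{proof}
  Since $Q\cong Q^*\oplus\ol Q$, we may change $B$ and assume that $Q$ is sharp. Let $e$ be a lattice point in the interior of the dual cone $\sigma\neq0$. Let $\Sigma$ consist of $\sigma$, its proper faces $\delta$, and the cones $\delta-\R_{\geq0}e$. Every point outside $\sigma$ is uniquely of the form $a-\lambda e$ with $a\in\partial\sigma$ and $\lambda>0$, so $\Sigma$ is a complete fan. Put
  \[\ol Y=B\times\A_\Sigma,\qquad Y=B\times\A_{\Sigma-\{\sigma\}},\qquad Z=\ol Y-B\times\A_Q\subset Y.\]
  As $\ol Y\to B$ is proper, it suffices by (Loc) to show that $H(\ol Y)\to H(Z)$ is invertible, where $A=1$.

  By (Htp--2), the restrictions from $H(\ol Y)$ and from $H(Y)$ to the torus are invertible, so $H(\ol Y)\xrightarrow{\sim}H(Y)$. The map $(a,\lambda)\mapsto a-\lambda e$ is a morphism of fans and defines $m:Y\times\A_\N\to Y$. The only cones that it sends into $\sigma$ are the cones $\delta\times0$. So $m^{-1}(Y-Z)=(Y-Z)\times\Gm$, and (\ref{contraction}) gives $H(Y)\xrightarrow{\sim}H(Z)$.
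\end{proof}
\begin{thm}\label{htp7}
  The property {\rm (Htp--7)} holds.
\end{thm}
\begin{proof}
  (I) {\it Reduction to a toric base.} We may localize $P$ at $\theta^{-1}(Q^*)$, since $f$ factors through the corresponding open subscheme of $S$. Then $P\to Q$ and $P\to Q_G$ are exact, because $\theta$ is locally exact and $G$ is critical. For any $V\in\sS$ over $\A_P$, consider
  \[z:V\times_{\A_P}(\A_Q-\A_{Q_G})\longrightarrow V,\qquad F_V=z_!1.\]
  By (Loc) and the projection formula, we must show $F_S=0$. The morphism $z$ is exact, so the formation of $F_V$ commutes with all base changes by (\ref{formalism}). By (\ref{acyclic}(3)), it therefore suffices to show $\pi_{V*}F_V=0$ for all $V$.

  \'Etale locally, $V\to\A_P$ has a chart $P\to P'$, which gives a strict morphism $V\to\ul V\times\A_{P'}$. So by (\ref{proper}), we may assume $V=B\times\A_{P'}$, where $B$ has trivial log structure.\\[4pt]
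  (II) {\it Induction on the rank of $\ol{P'}$.} Put $Q'=P'\oplus_PQ$ and $R'=P'\oplus_PQ_G$. The source of $z$ is $B\times(\A_{Q'}-\A_{R'})$. If $P'$ is a group, then so is $Q'$, because $\theta$ is vertical. In that case $Q'=R'$ and $F_V=0$.

  Otherwise, neither $Q'$ nor $R'$ is a group, since $P'\to Q'$ and $P'\to R'$ are exact. Let $\rho:\ul V\to B\times\A_{P'^*}$ be the projection. The morphism from $B\times\A_{Q'}$ to the target of $\rho$ factors through $B\times\A_{Q'^*}$, and similarly for $R'$. Hence (\ref{cone}) and (Loc) give
  \[\rho_!\pi_{V*}F_V=0.\]
  By induction, applied to the localizations of $P'$ at faces other than $P'^*$, the object $\pi_{V*}F_V$ is supported on the closed subscheme defined by the ideal $P'-P'^*$. The restriction of $\rho$ to this subscheme is an isomorphism. Thus $\pi_{V*}F_V=0$.
\end{proof}
\begin{none}
  Together, (\ref{formalism}), (\ref{htp5}), (\ref{htp6}), and (\ref{htp7}) prove (\ref{main}).
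\end{none}

\end{document}
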